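\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{thm-restate}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sm}{\smallsetminus}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Relative cubulations and circles in a $2$--sphere boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Einstein and Groves characterized finite-volume Kleinian groups, among relatively
hyperbolic groups with free abelian parabolics and $2$--sphere boundary, by their
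actions on CAT$(0)$ cube complexes. We give a direct proof, which extends the
boundary action over the $3$--ball. It treats the closed and cusped cases together,
and uses neither boundaries of Dehn fillings nor limits of representations.
\end{abstract}

\maketitle

\section{Introduction}

The Cannon Conjecture \cite{Cannon} predicts that a hyperbolic group with boundary
$S^2$ is Kleinian, up to a finite normal subgroup. Markovic \cite{Markovic} deduced
this from Agol's theorem \cite{Agol} for groups with enough quasi-convex surface
subgroups, and Ha\"issinsky \cite[Theorem 1.10]{Hais} obtained it for all cubulated
groups.

In the relative form of the conjecture, the group is hyperbolic relative to free
abelian subgroups and the sphere is its Bowditch boundary. Groves, Manning and Sisto
\cite{GMS} reduced this form to the original one. They showed that suitable Dehn
fillings have sphere boundary, and then took a limit of representations. Einstein and
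Groves \cite[Theorem 1.1]{EG} combined that work with Ha\"issinsky's theorem, and with
the theory of improper actions on cube complexes from \cite{Omnibus}, to prove the
following criterion. (See Definition \ref{def:RG} for the terminology.)

\begin{restatable}{theorem}{criterion}\label{t:main}
Let $(G,\mc{P})$ be a relatively hyperbolic pair with free abelian peripheral
subgroups and with Bowditch boundary homeomorphic to $S^2$. Then $G$ acts relatively
geometrically on some CAT$(0)$ cube complex if and only if it is Kleinian.
\end{restatable}

Here \emph{Kleinian} means isomorphic to a discrete subgroup of $\Isom(\HH^3)$. If
$\mc{P}$ is empty the word has to be read modulo a finite normal subgroup, as the
product of a cocompact lattice with $\ZZ/2$ shows. No such allowance is made when
$\mc{P}$ is nonempty.

The later proof in \cite[Theorem 6.1]{Specializing} takes the same route as \cite{EG}.
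A proof of the Cannon Conjecture itself has recently been announced \cite{OpenAI}. It
would make the cube complex unnecessary, but to reach groups with cusps from it one
again goes through \cite{GMS}.

In this paper we prove Theorem \ref{t:main} without reducing to the closed case, and
without any result of \cite{EG,GMS,Hais,Markovic,Omnibus,OpenAI}. Limit sets of
hyperplanes contain Jordan curves, and we sort these into finitely many non-crossing
families. One gluing lemma, applied once for each family, extends the action of a
finite-index subgroup from $S^2$ to the ball. The quotient is a $3$--manifold, which is
then hyperbolized.

The idea of cutting the ball along discs and transplanting actions into the pieces is
Markovic's. He requires disjoint circles coming from malnormal quasi-convex surface
subgroups. Our Lemma \ref{l:extend} needs neither disjointness nor any condition on
the stabilizers of the curves. So curves may touch, they may pass through parabolic
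points, and no surface subgroups have to be constructed. This is why cusps need no
separate treatment, and taking $\mc{P}=\emptyset$ gives a short proof of Ha\"issinsky's
theorem for sphere boundaries. The planar topology that we use is also used in
\cite{HW}, for groups whose boundary contains no carpet.

Two deep theorems remain in this direction of the proof, Agol's theorem and Thurston's
hyperbolization. We also use the basic Dehn filling theorem and the local
connectedness of boundaries. All four underlie the proof in \cite{EG} as well. For the
converse we start, as Einstein and Groves do, from the surfaces of Cooper and Futer
\cite{CF}.

\section{Relative cubulations and hyperplanes}

From now on $(G,\mc{P})$ is as in Theorem \ref{t:main}, with peripheral subgroups
infinite as usual, and its boundary is identified with the unit sphere
$S^2\subset\RR^3$. A maximal parabolic subgroup acts properly and cocompactly on the
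complement of its fixed point, so it is isomorphic to $\ZZ^2$. A finite-index subgroup
of $G$, with the induced peripheral structure, satisfies the same hypotheses and has
the same boundary.

We compactify $G$ by $S^2$ using the cusped space \cite{GM}. We write $\Lambda H$ for
the limit set of a subgroup $H$, and $g^\pm=\lim_{n\to\infty} g^{\pm n}$ when $g$ has
infinite order. A closed set \emph{separates} two points if they lie in different
components of its complement. The \emph{sides} of a Jordan curve are the two components
$U$ and $U^*$ of its complement. A family of sets is \emph{null} if, for each
$\epsilon>0$, only finitely many members have diameter greater than $\epsilon$. The
following facts are standard (see \cite{Tukia,Bowditch,Hruska}).

\begin{enumerate}
\item[(F1)] A closed $H$--invariant subset of $S^2$ with at least two points contains
$\Lambda H$. A subgroup with no loxodromic element is finite or lies in a maximal
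parabolic subgroup.
\item[(F2)] $G$ acts cocompactly on the set of pairs of distinct points of $S^2$.
(Every bi-infinite geodesic of the cusped space meets $G$.)
\item[(F3)] If $C$ is relatively quasi-convex, then the sets $g\Lambda C$, indexed by
$gC\in G/C$, form a null family \cite{GP}.
\end{enumerate}

\begin{definition}[\cite{EG}]\label{def:RG}
An action of $G$ on a CAT$(0)$ cube complex is \emph{relatively geometric} if it is
cocompact, every member of $\mc{P}$ fixes a point, and every infinite cube stabilizer
has finite index in a conjugate of a member of $\mc{P}$.
\end{definition}

This property passes to finite-index subgroups and to the cubical subdivision. We
always subdivide once, so that no hyperplane is inverted and every maximal parabolic
subgroup fixes a vertex.

More general versions of the two propositions in this section appear in
\cite{EG2,EGN}; we give short proofs for our setting. The first follows the strategy
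of \cite{Omnibus,EG}, which is to fill until the action becomes proper. Here the link
condition can be checked by hand.

\begin{proposition}\label{p:sep}
If $G$ acts relatively geometrically on a CAT$(0)$ cube complex $X$, then $G$ is
virtually torsion-free and every hyperplane stabilizer is separable.
\end{proposition}

\begin{proof}
Let $W$ be a hyperplane with stabilizer $C$, and let $g\notin C$. Choose a finite convex
subcomplex $Y$ crossed by both $W$ and $gW$.

For a maximal parabolic subgroup $Q$, let $Q^m$ be its subgroup of $m$th powers. Let
$K\lhd G$ be generated by all the $Q^m$, where $m=n!$ and $n$ is large. The Dehn filling
theorem \cite[Theorem 1.1]{Osin} says that, for large $n$, the group $\overline{G}=G/K$
is hyperbolic, $K\cap Q=Q^m$ for all $Q$, and $K$ avoids any prescribed finite subset
of $G\sm\{1\}$. There are finitely many orbits of cubes, so we may assume the following
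for each cube $\sigma$:
\begin{itemize}
\item if $G_\sigma$ is finite, then $K\cap G_\sigma=\{1\}$;
\item if $G_\sigma$ is an infinite subgroup of $Q$, then $K\cap G_\sigma=Q^m$, and this
group fixes $\sigma$ pointwise.
\end{itemize}
Thus $\overline{X}=K\backslash X$ is a cube complex on which $\overline{G}$ acts
cocompactly with finite stabilizers. It is simply connected, since $K$ is generated by
elements which fix vertices. Also $K$ is torsion-free, since a finite subgroup
stabilizes a cube.

Let $L$ be the link of a vertex $x$ of $X$. If $G_x$ is finite, then the image of $x$
in $\overline{X}$ also has link $L$. Otherwise $G_x\le Q$ for some $Q$, and the image
has link $Q^m\backslash L$. In that case call a vertex of $L$ \emph{free} if its
stabilizer in $G_x$ is trivial. All other vertices of $L$ are fixed by $Q^m$. Since
$G_x$ acts cocompactly on $L$, the graph $L^0$ spanned by the free vertices is locally
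finite. Since $G_x$ is abelian, only finitely many of its elements move some vertex a
distance at most $3$ in $L^0$. We take $n$ so large that, for every $x$, no nontrivial
element of $Q^m$ does this.

Then no edge of $L$ has both ends in one $Q^m$--orbit. Moreover, every set of pairwise
adjacent vertices of $Q^m\backslash L$ lifts to such a set in $L$, uniquely up to
$Q^m$. Indeed, lift one free vertex, if there is one. Each other free vertex has
exactly one lift adjacent to it, and these lifts are pairwise adjacent by the bound on
displacement. A fixed vertex is adjacent to every lift of each of its neighbors. So
$Q^m\backslash L$ is a flag simplicial complex, and $\overline{X}$ is CAT$(0)$.

We increase $n$ once more. For each of the finitely many pairs $u,u'$ of free vertices
in a link of $Y$, we require that no nontrivial element of $Q^m$ take $u'$ to $u$ or to
a neighbor of $u$. Then each link of $Y$ embeds as a full subcomplex of the
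corresponding link of $\overline{X}$. So $Y\to\overline{X}$ is a local isometry, and
hence an embedding with convex image. It follows that $W$ and $gW$ map into distinct
hyperplanes of $\overline{X}$. If $\overline{W}$ is the first of these, then the
stabilizer of $\overline{W}$ contains the image of $C$ but not the image of $g$.

By Agol's theorem \cite[Theorem 1.1, Corollary 1.2]{Agol}, a hyperbolic group acting
properly and cocompactly on a CAT$(0)$ cube complex is virtually torsion-free, and its
quasi-convex subgroups are separable. This applies to $\overline{G}$ and the stabilizer
of $\overline{W}$. Taking preimages in $G$ gives a torsion-free subgroup of finite
index, and a subgroup of finite index which contains $C$ but not $g$.
\end{proof}

An \emph{axis} for an automorphism of a CAT$(0)$ cube complex is a combinatorial
geodesic line along which it translates nontrivially. The next lemma applies to
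arbitrary actions, and we will also use it for trees.

\begin{lemma}\label{l:cut}
Let $G$ act on a CAT$(0)$ cube complex, and let $W$ be a hyperplane with stabilizer
$C$. Suppose that $g\in G$ has an axis which crosses $W$, and that
$g^\pm\notin\Lambda C$. Then $\Lambda C$ separates $g^+$ from $g^-$.
\end{lemma}

\begin{proof}
Use a finite generating set of $G$ which contains a basis of each member of $\mc{P}$.
We first show that if $a_n,b_n\in G$ both converge to $\xi\in S^2$, then they can be
joined by paths in the Cayley graph which converge uniformly to $\xi$. Geodesics
$[a_n,b_n]$ in the cusped space converge uniformly to $\xi$. Replace each excursion
into a horoball by a path in the underlying peripheral coset, chosen to stay as far as
possible from $1$. These cosets form a null family in $G\cup S^2$, so we need only
consider a coset which is used for infinitely many $n$. Then $\xi$ is its parabolic
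point, and the ends of the excursions leave every finite set. So do the new paths,
because $\ZZ^2$ is one-ended, and therefore they converge to $\xi$.

Now fix a vertex $o$ on the axis. Partition $G$ as $A_+\sqcup A_-$, putting $h$ in $A_+$
or $A_-$ according to which half-space of $W$ contains $ho$. The closures of these sets
cover $S^2$, and we may label them so that $g^\pm\in\overline{A_\pm}$. It suffices to
show that any point $\xi\in S^2$ in both closures lies in $\Lambda C$. By the previous
paragraph there are elements $h_n\to\xi$ and generators $s_n$ such that $W$ separates
$h_no$ from $h_ns_no$. Each $h_n^{-1}W$ separates $o$ from $s_no$, and only finitely
many hyperplanes can do this. So infinitely many $h_n$ lie in a single coset $Ch$, and
$\xi\in\Lambda C$.
\end{proof}

\begin{proposition}\label{p:qc}
Suppose that $G$ is torsion-free and acts relatively geometrically on a CAT$(0)$ cube
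complex $X$. Then hyperplane stabilizers are relatively quasi-convex, and the fixed
points of each loxodromic element are separated by the limit set of one of them.
\end{proposition}

\begin{proof}
Let $\widehat{G}$ be the coned-off Cayley graph. By \cite[Theorem 1.7]{MPW}, a subgroup
is relatively quasi-convex if it acts cocompactly on a nonempty, connected,
quasi-isometrically embedded subgraph of $\widehat{G}$.

Define an equivariant map $f\co X^{(1)}\to\widehat{G}$ as follows. A vertex or edge
with nontrivial stabilizer goes to the cone point fixed by that stabilizer. All other
orbits are free, and we send them equivariantly to vertices and edge paths. Since
maximal parabolic subgroups fix vertices of $X$, there is also an equivariant map $f'$
from the vertices of $\widehat{G}$ to those of $X$. By cocompactness $f$ and $f'$ are
Lipschitz, and $f'f$ moves vertices a bounded distance. So $f$ is a quasi-isometric
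embedding. The carrier of a hyperplane is convex, and the stabilizer of the hyperplane
acts cocompactly on it. The image of its $1$--skeleton under $f$ is therefore a
subgraph of the required kind.

A loxodromic element $g$ fixes no vertex, so it has an axis \cite{Haglund}. Let $W$ be a
hyperplane crossing the axis, with stabilizer $C$. A geodesic crosses each hyperplane
at most once, so the cosets $g^nC$ are distinct. Suppose that $g^+\in\Lambda C$. Since
$g^+$ is not a parabolic point, $\Lambda C$ contains another point $\eta$. Then
$g^{-n}\Lambda C$ contains both $g^+$ and $g^{-n}\eta$, and $g^{-n}\eta\to g^-$. This
contradicts (F3). Likewise $g^-\notin\Lambda C$, so Lemma \ref{l:cut} applies.
\end{proof}

\section{Finite-volume Kleinian groups and $3$--manifolds}

This section contains the two results which involve hyperbolic $3$--space. The first is
a direct version of the argument in \cite{EG}, which goes back to Sageev
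\cite{Sageev97} and Bergeron--Wise \cite{BW}.

\begin{theorem}\label{t:lattice}
A lattice $\Gamma<\Isom(\HH^3)$, with its cusp stabilizers as peripheral subgroups, acts
relatively geometrically on a CAT$(0)$ cube complex.
\end{theorem}

We use the following theorem, which in the closed case comes from the work of Kahn and
Markovic \cite{KM}.

\begin{theorem}[{\cite[Theorem 1.1]{CF}}]\label{t:CF}
Let $M$ be a complete finite-volume hyperbolic $3$--manifold. Any two planes at positive
distance in $\HH^3$ are separated by a lift of a closed immersed quasi-Fuchsian surface
in $M$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{t:lattice}]
Apply Theorem \ref{t:CF} to a torsion-free subgroup of finite index. We find that any
two points of $\partial\HH^3$ are separated by a Jordan curve $Z$ whose stabilizer acts
cocompactly on the convex hull $Y_Z$. In particular this stabilizer has no parabolics.
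Being separated by $Z$ is an open condition, and $\Gamma$ acts cocompactly on pairs of
distinct points. So finitely many $\Gamma$--orbits of such curves separate all pairs,
and we keep only these. Their hulls form a locally finite family, whose union has
compact image in $\Gamma\backslash\HH^3$.

For a side $U$ of $Z$, let $E_U$ be the set of points of $\HH^3$ from which $U$ has
larger visual measure than $U^*$. The set $F_Z=\HH^3\sm(E_U\cup E_{U^*})$ is the zero
set of a nonzero harmonic function, so it is closed and nowhere dense. It lies in
$Y_Z$, because a point outside $Y_Z$ lies in an open half-space whose disc at infinity
misses $Z$. The pairs $\{E_U,E_{U^*}\}$ are therefore walls on the dense set
$O=\HH^3\sm\bigcup_Z F_Z$, with finitely many walls between any two points.

Let $X$ be the dual CAT$(0)$ cube complex \cite{Sageev95,HruskaWise}. Each vertex of $X$
chooses one half of every wall, each point of $O$ determines a vertex, and two vertices
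disagree on only finitely many walls. Maximal cubes correspond bijectively to finite
maximal families of pairwise crossing walls.

\emph{Cocompactness.} Suppose that $Y_Z\cap Y_{Z'}=\emptyset$. Then $Y_{Z'}$ lies in one
half of the wall of $Z$, say $E_{U^*}$. The set $Y_Z\cup E_U$ is connected, as one sees
by moving each point straight towards $Y_Z$, and it misses $F_{Z'}$. So it lies in one
half of the wall of $Z'$, and the two walls do not cross.

Thus finitely many pairwise crossing walls have pairwise intersecting hulls
$Y_1,\dots,Y_k$. Let $y_i$ be the point of $Y_i$ nearest to a base point $o$, numbered
so that $y_1$ is farthest from $o$. For $z\in Y_1\cap Y_i$, the geodesic $[o,z]$ passes
uniformly close to both $y_i$ and $y_1$. Hence $y_1$ lies within a universal distance
of $[y_i,z]\subset Y_i$. We can translate $y_1$ into a fixed compact set. By local
finiteness there are only finitely many orbits of families of pairwise crossing walls,
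so the action on $X$ is cocompact.

\emph{Stabilizers.} A small horoball at a parabolic point $p$ misses all the hulls. Its
points therefore determine a single vertex $x_p$, which is fixed by $\Gamma_p$. Suppose
that an element $g$ of infinite order fixes a vertex $x$.

If $g$ is loxodromic, choose $Z$ with $g^+\in U$ and $g^-\in U^*$. The curves $g^nZ$ are
distinct, and $x$ chooses either $E_{g^nU}$ for all $n$ or $E_{g^nU^*}$ for all $n$. A
point of $O$ chooses the former for $n\ll0$ and the latter for $n\gg0$. So it disagrees
with $x$ on infinitely many walls, which is impossible.

Hence $g$ is parabolic, with fixed point $p$ say, and it permutes the finitely many
walls on which $x$ and $x_p$ disagree. No power of $g$ preserves a wall, so $x=x_p$.
Every infinite subgroup of $\Gamma$ has an element of infinite order. It follows that
the only cubes with infinite stabilizer are the vertices $x_p$. The stabilizer of $x_p$
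contains $\Gamma_p$ and has no loxodromics, so it equals $\Gamma_p$.
\end{proof}

\begin{proposition}\label{p:manifold}
Suppose that a torsion-free finite-index subgroup of $G$ is the fundamental group of a
$3$--manifold. Then there is a homomorphism $G\to\Isom(\HH^3)$ with finite kernel, whose
image is a lattice, and which takes the maximal parabolic subgroups of $G$ to the cusp
stabilizers. The kernel is trivial if $\mc{P}\neq\emptyset$.
\end{proposition}

\begin{proof}
Passing to a further finite-index subgroup, we have a normal subgroup $G_0=\pi_1N$ with
$N$ orientable. By Scott's core theorem \cite{Scott} we may take $N$ compact.

We claim that $G_0$ does not split over $\{1\}$ or $\ZZ^2$. Otherwise some $g\in G_0$
has an axis in the Bass--Serre tree. Let $C$ be the stabilizer of an edge of this axis.
Then $\Lambda C$ is empty or is one parabolic point $p$. In the second case $g$ does not
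fix $p$, since $C$ has finite index in the stabilizer of $p$ and contains no nontrivial
power of $g$. So $g^\pm\notin\Lambda C$, and Lemma \ref{l:cut} says that $\Lambda C$
disconnects $S^2$. This is absurd.

After capping off spheres and discarding simply connected summands, we may therefore
assume that $N$ is irreducible. The claim also shows that every embedded incompressible
torus in $N$ is boundary parallel. Moreover $N$ is not Seifert fibered, since $G_0$ has
no infinite cyclic normal subgroup. The hyperbolization theorem (see
\cite{Kapovich}) now realizes $G_0$ as a geometrically finite Kleinian group, all of
whose cusps have rank two.\footnote{Only Thurston's theorem for Haken manifolds is
needed. In each of our two applications, either $G_0$ is already a Kleinian group, or
it acts without a global fixed point on one of the trees in the proof of Lemma
\ref{l:extend}. So if $N$ is not Haken, then $G_0$ is already a cocompact lattice.}

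In both this Kleinian structure and the given one, the maximal parabolic subgroups of
$G_0$ are its maximal subgroups isomorphic to $\ZZ^2$. The Bowditch boundary depends
only on the group pair, so the Kleinian limit set is homeomorphic to $S^2$. It is
therefore all of $\partial\HH^3$, and $G_0$ is a lattice.

By Mostow--Prasad rigidity, the action of $G$ on $G_0$ by conjugation gives a
homomorphism $G\to\Isom(\HH^3)$ extending the inclusion of $G_0$. Its kernel is finite
and its image is a lattice. The statement about cusps follows by taking normalizers of
the maximal parabolic subgroups of $G_0$. Finally, if $P\in\mc{P}$, the kernel
centralizes $P\cap G_0$ and so fixes the parabolic point of $P$. It then lies in $P$,
which is torsion-free.
\end{proof}

\section{Circles in the boundary}

Two Jordan curves in $S^2$ are \emph{non-crossing} if some side of one is disjoint from
some side of the other. Such curves may meet. We need the following classical facts.

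\begin{enumerate}
\item[(T1)] If a closed subset of $S^2$ separates two points, then so does one of its
components \cite[Chapter V]{Newman}.
\item[(T2)] Let $L\subset S^2$ be a Peano continuum. The components of $S^2\sm L$ form a
null family, and their frontiers are Peano continua. If $L$ separates two points, then
it contains a Jordan curve which separates them \cite[\S61.II]{Kuratowski}.
\item[(T3)] A discrete convergence group of homeomorphisms of the closed disc is
topologically conjugate to a Fuchsian group \cite[Theorem 4.4]{MT}.
\item[(T4)] Every homeomorphism of the circle extends to a homeomorphism of the closed
disc, in a way which commutes with composition on either side by M\"obius
transformations of the disc \cite{DE}.
\end{enumerate}

\begin{proposition}\label{p:circles}
Suppose that $G$ is torsion-free and acts relatively geometrically on a CAT$(0)$ cube
complex. Then there are a finite-index subgroup $G_0$ and $G_0$--invariant families
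$\mc{Z}_1,\dots,\mc{Z}_k$ of Jordan curves in $S^2$ such that
\begin{enumerate}
\item each $\mc{Z}_i$ is null and consists of pairwise non-crossing curves; and
\item the fixed points of each loxodromic element are separated by a curve in some
$\mc{Z}_i$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $\Lambda_W$ for the limit set of the stabilizer of a hyperplane $W$. By (F2), there
is $\epsilon>0$ such that any two distinct points can be moved more than $\epsilon$
apart by an element of $G$. By Proposition \ref{p:qc} and (F3), only finitely many
hyperplanes $W$ have $\Lambda_W$ of diameter greater than $\epsilon$. By Proposition
\ref{p:sep}, there is a finite-index normal subgroup $G_0$ under which these hyperplanes
all lie in different orbits. Then
\begin{equation}\label{e:onepoint}
|\Lambda_W\cap\Lambda_{W'}|\le1\quad\text{whenever $W\neq W'$ lie in one $G_0$--orbit.}
\end{equation}
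Indeed, if there were two common points, we could move them more than $\epsilon$ apart
and contradict the choice of $G_0$.

The stabilizer $C$ of $W$ is relatively hyperbolic with boundary $\Lambda_W$
\cite[Theorem 9.1]{Hruska}. By \cite[\S10]{Bowditch}, the components of $\Lambda_W$ with
more than one point are the $C$--translates of the boundaries of finitely many
relatively quasi-convex subgroups. (These are vertex groups in a maximal splitting of
$C$ over finite groups relative to its parabolics.) A connected Bowditch boundary is
locally connected; see \cite[Theorem 1.5]{Peripheral} or \cite[Theorem 1.1]{DH}. So
these components are Peano continua. As $W$ varies they fall into finitely many
$G$--orbits, and hence form a null family by (F3).

Let $\mc{Z}(W)$ be the set of all Jordan curves $Z\subset\partial\Omega$, where $L$
ranges over these components of $\Lambda_W$ and $\Omega$ ranges over the components of
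$S^2\sm L$. Let $\mc{Z}_i$ be the union of the $\mc{Z}(W)$ over the $i$th $G_0$--orbit
of hyperplanes. Property (2) follows from Proposition \ref{p:qc} and (T1), on applying
(T2) to the frontier of the domain $\Omega$ which contains one of the two fixed points.

If $Z\subset\partial\Omega$, then the side of $Z$ which does not contain $\Omega$ is a
component of $S^2\sm\partial\Omega$. So (T2) shows that the curves coming from one
$\Omega$ form a null family, as do the domains $\Omega$ coming from one $L$. The
continua $L$ also form a null family. Hence $\mc{Z}_i$ is null.

Finally, let $Z,Z'\in\mc{Z}_i$ come from $(L,\Omega)$ and $(L',\Omega')$. If $L=L'$,
then $\Omega'$ is connected and misses $Z$. If $L\neq L'$, then $Z$ and $Z'$ share at
most one point by \eqref{e:onepoint}, so $Z'\sm Z$ is connected and dense in $Z'$. In
either case $Z'$ lies in the closure of one side of $Z$. The other side of $Z$ misses
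$Z'$, so it lies in one side of $Z'$. Thus the curves are non-crossing.
\end{proof}

\begin{definition}
Let $B\subset\RR^3$ be the closed unit ball. A subgroup $H\le G$ \emph{extends} if its
action on $S^2$ is the restriction of an action on $B$ by homeomorphisms which is
properly discontinuous on $B\sm\Lambda H$.
\end{definition}

\begin{lemma}\label{l:extend}
Let $H\le G$ be torsion-free and orientation-preserving, and let $\mc{Z}$ be an
$H$--invariant null family of pairwise non-crossing Jordan curves. Suppose that a
subgroup of $H$ extends whenever no curve of $\mc{Z}$ separates two of its limit
points. Then $H$ extends.
\end{lemma}

\begin{proof}
We may assume that $\mc{Z}$ is nonempty.

\emph{The tree.} The sides of the curves of $\mc{Z}$ are ordered by inclusion, with the
order-reversing involution $U\mapsto U^*$. For any two curves, a side of one is
contained in a side of the other. A Jordan curve of small diameter has a side of small
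diameter. Since $\mc{Z}$ is null, only finitely many sides lie between two given ones.
By \cite[Theorem 2.1]{Dunwoody}, the sides are therefore the oriented edges of a tree,
in such a way that they decrease along reduced paths. Subdivide each edge once, giving
both halves the same label. We obtain a tree $T$ on which $H$ acts without inversions,
and an equivariant assignment of a side $U_e$ to each oriented edge $e$. We have
$U_{\bar e}=U_e^*$, and distinct edges leaving one vertex have disjoint labels.

For a vertex $v$, put
\[ D_v=S^2\sm\bigcup\{U_e : e\text{ leaves }v\}. \]
This set is closed and $H_v$--invariant, and it contains $\partial U_e$ for each $e$
leaving $v$. So $\Lambda H_v\subset D_v$ by (F1). Every edge pointing away from $v$ has
label disjoint from $D_v$, so no curve of $\mc{Z}$ separates two points of $D_v$. By
hypothesis, $H_v$ extends.

\emph{Reflections.} The group $H_e$ acts as a convergence group on each of the closed
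discs $\overline{U_e}$ and $\overline{U_e^*}$, faithfully because it is torsion-free. By
(T3), both actions are conjugate to Fuchsian actions. The identity map of
$\partial U_e$ conjugates the two Fuchsian actions on the circle. By (T4) it extends to
an $H_e$--equivariant homeomorphism $\overline{U_e}\to\overline{U_e^*}$. Together with
its inverse this gives an involution $r_e=r_{\bar e}$ of $S^2$, which fixes
$\partial U_e$ pointwise and exchanges its sides. Making one choice in each orbit of
edges, we arrange that $r_{he}=hr_eh^{-1}$ for all $h\in H$.

\emph{Cutting the ball.} Choose a root $v_0$ of $T$, and put $U_{v_0}=S^2$ and
$f_{v_0}=1$. For $v\neq v_0$, let $e(v)$ be the last edge of the path from $v_0$ to $v$,
and put
\[ U_v=U_{e(v)},\qquad f_v(x)=4^{-d_T(v_0,v)}\dist(x,S^2\sm U_v)\quad(x\in S^2). \]
Let $f'_v$ be the supremum of $f_w$ over the children $w$ of $v$, or $0$ if there are
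none. The $U_w$ are disjoint subsets of $U_v$. So $f'_v$ is Lipschitz,
$0\le f'_v\le f_v/2$, and the zero set of $f'_v$ in $\overline{U_v}$ is $D_v$. Define
\[ B_v=\bigl\{(1-t)x : x\in\overline{U_v},\ f'_v(x)\le t\le f_v(x)\bigr\}. \]
Then $B_v\cap S^2=D_v$, and each $B_v$ is a closed $3$--ball. Indeed, $B_{v_0}$ is the
star-shaped region inside a radial graph. Every other $B_v$ is the region between two
graphs over a closed disc which agree exactly on its boundary.

For $x\in S^2$, the vertices $v$ with $x\in U_v$ form a finite or infinite path starting
at $v_0$. The corresponding intervals $[f'_v(x),f_v(x)]$ tile $(0,1]$. So the $B_v$
cover the interior of $B$. Two of them meet in the interior only if they belong to a
parent and child, and then they meet along the graph of the child's function.

The $B_v$ form a null family. To see this, note that the curves $\partial U_v$ do, and
that $S^2\sm U_v$ always contains $D_{v_0}$, which has positive diameter. So $U_v$ is
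the small side of $\partial U_v$ for all but finitely many $v$. Also $f_v$ is at most
the diameter of $U_v$ for $v\ne v_0$.

Define a homeomorphism $\theta_v\co S^2\to\partial B_v$ by
\[
\theta_v(x)=
\begin{cases}
(1-f'_v(x))\,x & \text{if } x\in\overline{U_v},\\
(1-f_v(y))\,y,\ \text{ where } y=r_{e(v)}(x), & \text{if } x\notin\overline{U_v}.
\end{cases}
\]
As a set, $B$ is obtained from the disjoint union of $S^2$ and the $B_v$ by the
identifications
\begin{equation}\label{e:glue}
\begin{aligned}
\theta_v(x)&=x && \text{for } x\in D_v,\\
\theta_v(x)&=\theta_w(r_e(x)) && \text{for $e$ an edge from $v$ to $w$, and } x\in U_e.
\end{aligned}
\end{equation}
These rules do not mention the root.

\emph{The action.} For one vertex $v$ in each orbit, choose an extension of $H_v$ to $B$
and form the induced $H$--space $H\times_{H_v}B$. This is a disjoint union of balls, one
for each $w\in Hv$. Its boundary is $Hv\times S^2$ with the diagonal action. By coning,
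extend each $\theta_w$ to a homeomorphism from the corresponding ball to $B_w$. We get
an action of $H$ on the disjoint union of all the $B_v$, which satisfies
\[ h\,\theta_v(x)=\theta_{hv}(hx). \]
For each $v$, the group $H_v$ acts properly discontinuously on
$B_v\sm\theta_v(\Lambda H_v)=B_v\sm\Lambda H_v$. The rules \eqref{e:glue} are
$H$--invariant, so we obtain an action on the set $B$ which extends the action on $S^2$.

Each $h\in H$ is continuous on $S^2$ and on each $B_v$. To prove that it is continuous on
$B$, it remains to consider a sequence $x_n\to x$ with $x_n\in B_{v_n}$ and the $v_n$
distinct. Choose $y_n\in D_{v_n}$. The diameters of $B_{v_n}$ and $B_{hv_n}$ tend to
$0$. So $y_n\to x$, and $\lim hx_n=\lim hy_n=hx$.

\emph{Proper discontinuity.} Suppose that $x_n\to x$ and $h_nx_n\to y$, where the $h_n$
are distinct and $x,y\in B\sm\Lambda H$. After passing to a subsequence, there are
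$a,b\in\Lambda H$ such that $h_n\to a$ locally uniformly on $S^2\sm\{b\}$, and
$h_n^{-1}\to b$ locally uniformly on $S^2\sm\{a\}$. If infinitely many $x_n$ lie in
$S^2$ then $y=a$, which is false. So we may assume that $x_n\in B_{v_n}$, and that each
of the sequences $(v_n)$ and $(h_nv_n)$ is constant or has distinct terms.

Suppose that the $v_n$ are distinct. Then $D_{v_n}$ shrinks to $x\neq b$, so
$D_{h_nv_n}$ shrinks to $a$. Hence the $h_nv_n$ are distinct as well, and $B_{h_nv_n}$
shrinks to $a$. Again $y=a$, which is false. By symmetry, the $h_nv_n$ cannot be
distinct either. So both sequences are constant, and all $h_1^{-1}h_n$ lie in $H_v$,
where $v=v_1$. This contradicts the proper discontinuity of $H_v$ on
$B_v\sm\Lambda H_v$.
\end{proof}

\section{The criterion for Relative Cannon}

We can now prove the theorem from the introduction.

\criterion*

\begin{proof}
Suppose that $G$ is Kleinian. If $\mc{P}$ is empty we may first divide by a finite
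normal subgroup, since a geometric action of the quotient is a geometric action of $G$.
By Selberg's lemma, $G$ has a torsion-free subgroup of finite index, and this is the
fundamental group of a quotient of $\HH^3$. Proposition \ref{p:manifold} and Theorem
\ref{t:lattice} give a relatively geometric action.

Now suppose that $G$ acts relatively geometrically on a CAT$(0)$ cube complex. By
Proposition \ref{p:sep}, it has a torsion-free, orientation-preserving subgroup of finite
index. Apply Proposition \ref{p:circles} to this subgroup to obtain $G_0$ and
$\mc{Z}_1,\dots,\mc{Z}_k$. We prove the following statement by downward induction on
$j$:
\begin{quote}
A subgroup $H\le G_0$ extends if no curve of $\mc{Z}_1\cup\dots\cup\mc{Z}_j$ separates
two points of $\Lambda H$.
\end{quote}
For $j=k$, such a group $H$ has no loxodromic element. So either $H$ is trivial, or
$\Lambda H$ is a single point $p$. In the second case $H$ acts properly discontinuously
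on the plane $S^2\sm\{p\}$. Extend this action to $(S^2\sm\{p\})\times[0,\infty)$,
trivially on the second factor, and take the one-point compactification. This shows
that $H$ extends. The step from $j$ to $j-1$ is Lemma \ref{l:extend}, applied to the
family $\mc{Z}_j$.

The case $j=0$ says that $G_0$ extends. So $G_0$ acts properly discontinuously on the
open ball, and freely because it is torsion-free. It is therefore the fundamental group
of a $3$--manifold, and $G$ is Kleinian by Proposition \ref{p:manifold}.
\end{proof}

\end{document}
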